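\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definitions}{Definitions}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Homology of current algebras and invariant tensors]
{Homology of current Lie algebras over arbitrary commutative algebras
and invariant tensors of exceptional Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simple Lie algebra $\g$ of type $D$, $E$ or $F$ we find the exact range of
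degrees in which Loday's conjectural formula gives the homology of $\g\otimes A$ for
every commutative algebra $A$. For $E_8$ it holds through degree $11$ and fails in
degree $12$. We deduce this from a first and second fundamental theorem for the
invariant tensors of the adjoint representation in the same range, proved uniformly
in $\g$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the homology of the current Lie algebra $\g\otimes A$, where $\g$
is a complex simple Lie algebra and $A$ is an arbitrary commutative algebra with unit.
Zusmanovich \cite{Z} studied the first two cohomology groups of $L\otimes A$ for a
general Lie algebra $L$, and gave reasons to doubt that they can always be written in
terms of the two factors. For simple $\g$ there is a candidate in every degree,
proposed by Loday (see \cite[\S1]{FGT}). If $m_1,\dots,m_r$ are the exponents of $\g$,
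there is a natural map
\begin{equation}\tag{0.1}
H_*(\g\otimes A)\longrightarrow S\Big(\bigoplus_{i=1}^r HC^{(m_i)}_{*-1}(A)\Big)
\end{equation}
to the graded symmetric algebra on Hodge components of cyclic homology, and Loday
suggested that it might be bijective. This is false in general \cite{T2}. We ask how
far it is true.

We attach to every simple $\g$ an integer $p(\g)$, defined by means of the affine Weyl
group, and prove that (0.1) is bijective for all $A$ in degrees $\le p(\g)$. In the
following types we determine the exact bound $N=p(\g)+2$: the map is bijective for all
$A$ in degrees $<N$, and in degree $N$ it has a kernel already for a polynomial ring.
\[
\begin{array}{c|ccccc}
\g & D_r\ (r\ge4) & F_4 & E_6 & E_7 & E_8\\ \hline
N & r+2 & 8 & 8 & 10 & 12
\end{array}
\]
Behind this stands a theorem of invariant theory. For $k<N$ the invariant $k$-linear
forms on $\g$ have an explicit basis, made of products of the basic invariants of $\g$
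evaluated on iterated brackets. For $k=N$ these products are still independent, and
exactly one irreducible representation of the symmetric group is missing from their
span.

In \S1 we construct (0.1) from these products. In \S2 we prove a factorization
property of the homology of $\g[x]$. The central argument is in \S3, where we compare
the two sides of (0.1) for polynomial rings. In \S4 we compute $p(\g)$. In \S5 we
derive the main results, Theorems 5.1 and 5.2, and apply them to homology with
coefficients in a current module.

For arbitrary $A$, the second homology of $\g\otimes A$ is due to Kassel \cite{Ka} and
the third to Cathelineau \cite{C}. For classical $\g$ of large rank, (0.1) is the
theorem of Loday--Quillen and Tsygan \cite{LQ,Ts} and of Loday--Procesi \cite{LP}.
These works rest on Weyl's description of the invariants by traces, which is not
available for the exceptional algebras. For those we know of no result for general
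$A$ beyond degree three. For special algebras, notably $\C[x]/(x^n)$, the formula holds
in all degrees by Fishel, Grojnowski and Teleman \cite{FGT}.

Our method reverses the classical order of reasoning, and obtains the invariants from
homology. We single out one variable $x$ of a polynomial ring and regard the chain
complex as a complex of sheaves on a space of configurations of points on the $x$-line.
The closest precedent is Khan's computation \cite{Kh} of the cohomology of
$\mathfrak{sl}_2[z,w]/(w^2)$. He uses such sheaves, together with Teleman's
factorization theorem \cite{T1}, to confine a possible defect to the small diagonal,
and then removes it by depth and deformation arguments. We instead bound the $x$-degree
of the local cohomology along the diagonal, and use the symmetry between the variables.

\section*{Notations}

The ground field is $\C$. The simple Lie algebra $\g$ has Cartan subalgebra
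$\mathfrak h$, simple roots $\alpha_1,\dots,\alpha_r$ numbered as in \cite{B}, highest
root $\theta$, half-sum of positive roots $\rho$, and dual Coxeter number $h^\vee$. We
write $\lambda\le\mu$ if $\mu-\lambda$ is a sum of positive roots or zero. We fix
homogeneous generators $P_1,\dots,P_r$ of $S(\g^*)^\g$, and view $P_i$ as a symmetric
$(m_i+1)$-linear form.

$C_*(L,M)$ is the Chevalley--Eilenberg chain complex, and $M_L$ is the space of
coinvariants. Complexes are graded homologically. The cone of $C\to F$ has the term
$F_n\oplus C_{n-1}$ in degree $n$.

$\Sigma_k$ is the symmetric group. For a partition $\mu$ we denote by $[\mu]$ the
irreducible $\Sigma_{|\mu|}$-module, by $Y_\mu$ the Schur functor, and by $\mu'$ the
conjugate partition.

$HH^{(m)}_n$ and $HC^{(m)}_n$ are the Hodge components of Hochschild and cyclic
homology \cite[\S\S4.5, 4.6]{L}. They vanish for $n<m$.

\section{Tautological tensors and the Loday map}

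Let $Lie(U)$ be the free Lie algebra on a finite-dimensional space $U$.

\begin{definitions}\hfill
\begin{enumerate}
\item $\cI(U)$ is the algebra of $\g$-invariant polynomial functions on the space of
Lie homomorphisms $f:Lie(U)\to\g$.
\item $\cP_m(U)=S^{m+1}(Lie(U))_{Lie(U)}$, and
$\cT(U)=S\big(\bigoplus_{i=1}^r\cP_{m_i}(U)\big)$.
\item $\tau:\cT(U)\to\cI(U)$ is the algebra homomorphism which sends an element
$l_0\cdots l_{m_i}$ of the $i$th summand to the function
$f\mapsto P_i(f(l_0),\dots,f(l_{m_i}))$.
\end{enumerate}
\end{definitions}

For each $\cM$ among $\cI,\cP_m,\cT$, let $\cM(k)$ be the part of $\cM(U)$ multilinear
in a basis $X_1,\dots,X_k$ of $U$. Thus $\cI(k)$ is the space of invariant $k$-linear
forms on $\g$. We obtain $\Sigma_k$-maps $\tau_k:\cT(k)\to\cI(k)$, whose images we call
the \emph{tautological tensors}.

By the Poincar\'e--Birkhoff--Witt theorem, $\bigoplus_{m\ge0}\cP_m(U)$ is the space of
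nonempty cyclic words in $U$. Its multilinear part has dimension $(k-1)!$. By
invariance, $\cP_m(k)$ is spanned by the elements $X_k\,l_1\cdots l_m$, where
$\{1,\dots,k-1\}$ is partitioned into $m$ blocks and $l_1,\dots,l_m$ run through bases
of the multilinear Lie polynomials on these blocks. Their number is the unsigned
Stirling number $c(k-1,m)$. Since $\sum_m c(k-1,m)=(k-1)!$, they form a basis. Hence
\begin{equation}\tag{1.1}
\sum_{k\ge0}\dim\cT(k)\,\frac{t^k}{k!}
=\exp\Big(\sum_{i=1}^r\sum_{k\ge2}c(k-1,m_i)\,\frac{t^k}{k!}\Big).
\end{equation}

Substituting a bracket for a variable gives maps $\cM(k-1)\to\cM(k)$ which commute with
$\tau$. For a commutative algebra $A$, possibly without unit, put
\begin{equation}\tag{1.2}
C_k(\cM,A)=\big(\cM(k)^*\otimes\operatorname{sgn}\otimes A^{\otimes k}\big)_{\Sigma_k}.
\end{equation}
The differential is given by the Chevalley--Eilenberg formula, with the transposed
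substitution maps in place of the bracket. We use three standard facts.

(a) $C(\cI,A)=C_*(\g\otimes A)_\g$. If $A$ has a unit, then $\g$ acts trivially on
$H_*(\g\otimes A)$, so this complex computes $H_*(\g\otimes A)$.

(b) $\bigoplus_mC(\cP_m,A)$ is Connes' cyclic complex shifted by one, and this direct
sum is its Hodge decomposition. So $H_n(C(\cP_m,A))=HC^{(m)}_{n-1}(A)$; see
\cite[\S4.6]{L} and, for this description of the summands, \cite{BFPRW}. Also
$C(\cT,A)=S(\bigoplus_iC(\cP_{m_i},A))$.

(c) Let $A$ be the augmentation ideal of a polynomial ring, and $m\ge1$. Then the
homology of $C(\cP_m,A)$ lies in degree $m+1$, where it is naturally the space
$\Omega^m/d\Omega^{m-1}\simeq Z^{m+1}$ of closed $(m+1)$-forms \cite[\S4.6]{L}.

The products in $\cI$ and $\cT$ make $C(\cI,A)$ and $C(\cT,A)$ differential graded
coalgebras, and the transposes $\tau_k^*$ form a morphism
\begin{equation}\tag{1.3}
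\tau^*:C(\cI,A)\to C(\cT,A).
\end{equation}
The \emph{Loday map} (0.1) is the induced map on homology.

\section{A factorization lemma}

Let $\mathfrak u=x\g[x]$. We recall the theorem of Garland and Lepowsky \cite{GL}, in
the form discussed in \cite{Ko}. Let $w$ run over the alcoves in the dominant chamber.
For a positive root $\alpha$, let $n_\alpha(w)$ be the integer part of $\alpha$ on $w$,
and put
\[
\ell(w)=\sum_\alpha n_\alpha,\qquad d(w)=\sum_\alpha\binom{n_\alpha+1}2,\qquad
\lambda_w=\sum_\alpha n_\alpha\alpha .
\]
Then $H_\ell(\mathfrak u)=\bigoplus_{\ell(w)=\ell}V_w$, where $V_w$ is the irreducible
$\g$-module of highest weight $\lambda_w$, placed in $x$-degree $d(w)$. The alcoves with
$n_\theta\le1$ correspond bijectively to the abelian ideals of the Borel subalgebra,
through the sets $\{\alpha\mid n_\alpha=1\}$.

For a $\g[x]$-module $M$, locally finite over $\g$, put
$K(M)=C_*(\mathfrak u,M)_\g$. This is the relative chain complex of the pair
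$(\g[x],\g)$. The trivial module has a minimal graded $\g$-equivariant free resolution
over the enveloping algebra of $\mathfrak u$, with generators $H_\ell(\mathfrak u)$.
Therefore $K(M)$ is homotopy equivalent, naturally in $M$, to a complex with terms
\begin{equation}\tag{2.1}
\bigoplus_{\ell(w)=\ell}(V_w\otimes M)_\g .
\end{equation}
In particular $K(\C)\simeq\C$.

The next lemma is a form of a theorem of Teleman \cite{T1}. We need it for a specific
map, so we give a proof. It follows Demazure's proof of Bott's theorem \cite{D}.

\begin{lemma}
Let $M'$ and $M''$ be tensor products of finite-dimensional evaluation modules of
$\g[x]$, taken at two disjoint sets of points. Then the coproduct
$K(M'\otimes M'')\to K(M')\otimes K(M'')$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The coproduct is coassociative, and relative chains are invariant under translation of
$x$. By induction on the number of points, we may therefore assume that $M'$ is a
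$\g$-module $V$ evaluated at $0$. Then $M=M''$ is a module over $\g[x,x^{-1}]$.

Let $\mathfrak b=\mathfrak h\oplus\mathfrak n\subset\g[x]$ be the Iwahori subalgebra.
Let $\mathfrak p=\mathfrak l\ltimes\mathfrak v$ be the Levi decomposition of
$\mathfrak b$, of $\g[x]$, or of one of the minimal parahoric subalgebras
$\mathfrak p_0,\dots,\mathfrak p_r$ of $\g[x,x^{-1}]$. The coproduct gives a map of
complexes of locally finite semisimple $\mathfrak l$-modules
\[
C_*(\mathfrak v,M)\to C_*(\mathfrak v)\otimes C_*(\mathfrak v,M)_{\mathfrak l}.
\]
Let $T_{\mathfrak p}$ be its cone. It suffices to show that $T_{\g[x]}$ is acyclic, for
the lemma then follows on tensoring with $V$ and taking $\g$-coinvariants.

Put $\mathfrak n_{\mathfrak l}=\mathfrak n\cap\mathfrak l$, so that
$C_*(\mathfrak n,M)=C_*(\mathfrak n_{\mathfrak l},C_*(\mathfrak v,M))$. By Kostant's
theorem, the zero weight part of the $\mathfrak n_{\mathfrak l}$-homology of a
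finite-dimensional semisimple $\mathfrak l$-module is its space of coinvariants, in
degree $0$. So the projection
$C_*(\mathfrak n,M)_{\mathfrak h}\to C_*(\mathfrak v,M)_{\mathfrak l}$ is a
quasi-isomorphism. It kills every chain with a factor in $\mathfrak n_{\mathfrak l}$.
Hence $T_{\mathfrak b}\simeq C_*(\mathfrak n_{\mathfrak l},T_{\mathfrak p})$, and by
semisimplicity
\begin{equation}\tag{2.2}
H(T_{\mathfrak b})\simeq H_*\big(\mathfrak n_{\mathfrak l},H(T_{\mathfrak p})\big).
\end{equation}

Let $\Lambda$ be the set of $\mathfrak h$-weights of $H(T_{\mathfrak b})$. Apply (2.2)
to $\mathfrak p_i$, with $\alpha_0=-\theta$. An irreducible $\mathfrak l$-module of
lowest weight $\lambda$ contributes the two weights $\lambda$ and
$s_i\lambda+\alpha_i$. Thus $\Lambda$ is stable under
$\lambda\mapsto s_i\lambda+\alpha_i$ and contains no fixed point of this map. In other
words, $\rho-\Lambda$ is stable under the reflections in the walls of the alcove
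\[
\langle\nu,\alpha_i^\vee\rangle\ge0\quad(1\le i\le r),\qquad
\langle\nu,\theta^\vee\rangle\le h^\vee,
\]
and does not meet these walls. The only integral weight inside this alcove is $\rho$.
So $\Lambda$ is empty or contains $0$.

But $C_*(\mathfrak n)_{\mathfrak h}\simeq K(\C)\simeq\C$, so the counit axiom shows that
the zero weight part of $T_{\mathfrak b}$ is acyclic. Hence $T_{\mathfrak b}$ is
acyclic. By (2.2) for $\mathfrak p=\g[x]$, so is $T_{\g[x]}$.
\end{proof}

\section{The homology over polynomial rings}

\begin{definitions}\hfill
\begin{enumerate}
\item An alcove $w$ is \emph{$q$-critical} if $V_w$ occurs in $\g^{\otimes q}$ and
$d(w)>q$.
\item $p=p(\g)$ is the least $q\ge1$ for which a $q$-critical alcove exists. There is
such a $q$, since any $w$ with $n_\theta\ge2$ is $\ell(w)$-critical.
\item $E(W)$ is the cone of (1.3) for the augmentation ideal of the polynomial ring
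$S(W)$. It is a sum of polynomial functors of $W$, and we write
\[
H_n(E(W))=\bigoplus_\mu H_{n,\mu}\otimes Y_\mu(W).
\]
\end{enumerate}
\end{definitions}

\begin{theorem}
Let $\g$ be any simple Lie algebra.
\begin{enumerate}
\item If $|\mu|-\mu_1<p$, or if $\mu_1=1$, then $H_{n,\mu}=0$ for all $n$.
\item Let $\kappa$ run over the partitions of $p$ with parts $\le2$. Then
$\bigoplus_\kappa H_{n,(2,\kappa)}\otimes[\kappa]$ is the $n$th homology of a complex of
$\Sigma_p$-modules whose term in degree $n$ is
\begin{equation}\tag{3.1}
\bigoplus_w\,(V_w\otimes\g^{\otimes p})_\g\otimes S^{\,d(w)-p-1}\big([p-1,1]\big),
\end{equation}
the sum being over the $p$-critical $w$ with $\ell(w)=n-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W$ have a basis $x,y_1,\dots,y_j$. For $I\subseteq\{1,\dots,j\}$, denote by $C_I$,
$F_I$ and $E_I$ the parts of the source, the target and the cone of (1.3) which have
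degree $1$ in $y_i$ for $i\in I$ and degree $0$ in the other $y_i$. They are graded by
the $x$-degree.

The commuting derivations $xy_i\,\partial/\partial y_i$ act on these complexes. We call
these operators $x_i$. Thus $C_I\to F_I$ is a map of complexes of graded modules over
$R_I=\C[x_i\mid i\in I]$. For $I=I'\sqcup I''$ the coproducts
\begin{equation}\tag{3.2}
C_I\to C_{I'}\otimes C_{I''},\qquad F_I\to F_{I'}\otimes F_{I''}
\end{equation}
are $R_I$-linear. For a partition $\pi$ of $I$ into $q$ blocks, let
$R_\pi=\C[x_b\mid b\in\pi]$ be the quotient of $R_I$ in which $x_i=x_b$ for $i\in b$.

Filter $C_I$ by the number of wedge factors which involve some $y_i$. The graded
complex is the sum over all $\pi$ of the complexes
\begin{equation}\tag{3.3}
K(N_\pi)\ \text{ shifted up by } q,\qquad
N_\pi=\bigotimes_{b\in\pi}\g[x]=\g^{\otimes q}\otimes R_\pi .
\end{equation}

For $F_I$ we use (b) and (c) of \S1. There are no closed forms of degree $\ge2$ in $x$
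alone, so
\begin{equation}\tag{3.4}
H(F_I)=\bigoplus_\pi\bigotimes_{b\in\pi}Z_b .
\end{equation}
Here $Z_b$ is the sum over $i$ of the spaces of closed $(m_i+1)$-forms multilinear in
the variables of the block $b$. The operator $x_i$ acts on them by the Lie derivative,
\[
\omega\mapsto x\omega+dx\wedge\iota_{y_i\partial/\partial y_i}\omega .
\]
The forms $dx\wedge\beta$, with $\beta$ closed in the $y$-variables, make up a
submodule of $Z_b$. On this submodule, and on the quotient by it, every $x_i$ with
$i\in b$ acts as multiplication by $x$. The submodule is free over $\C[x]$ on generators
of $x$-degree $1$. The quotient is $\C[x]$ tensored with closed forms in the
$y$-variables, since those are exact; it is free on generators of $x$-degree $0$.
Consequently:
\begin{equation}\tag{3.5}
\parbox{0.8\textwidth}{the summand of (3.4) indexed by $\pi$ has a finite filtration
whose quotients are copies of $R_\pi$ generated in $x$-degrees $\le q$.}
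\end{equation}

We divide the rest of the proof into three lemmas.

\begin{lemma}
Put $\delta=\prod_{i\in I',\,i'\in I''}(x_i-x_{i'})$. Both maps \textup{(3.2)} become
quasi-isomorphisms after inverting $\delta$.
\end{lemma}

\begin{proof}
If some block of $\pi$ meets both $I'$ and $I''$, then $\delta=0$ in $R_\pi$. So only
the partitions $\pi=\pi'\sqcup\pi''$ of $I'\sqcup I''$ survive in (3.3) and (3.4). For
$F_I$ this is the assertion.

For $C_I$ it remains to consider the coproduct
\[
K(N_{\pi'}\otimes N_{\pi''})\to K(N_{\pi'})\otimes K(N_{\pi''}).
\]
Its cone is a bounded below complex of free $R_\pi$-modules. By (2.1), its homology is
finitely generated in each degree. Its fibre at any closed point with $\delta\ne0$ is
acyclic by Lemma 2.1. If the cone were not acyclic after inverting $\delta$, its lowest
nonzero homology would have a nonzero fibre at such a point, and so would the cone.
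\end{proof}

Now let $I=\{1,\dots,j\}$ with $j\ge1$. For a complex $X$ of graded $R_I$-modules, let
$\overline X$ be the cone of multiplication by $x_1+\dots+x_j$. Let $\Gamma X$ be the
derived local cohomology of $\overline X$ with support in the diagonal
$x_1=\dots=x_j$.

\begin{lemma}\hfill
\begin{enumerate}
\item $\Gamma F_I$ is acyclic in $x$-degrees $\ge2$.
\item If $j<p$, then $\Gamma C_I$ is acyclic in $x$-degrees $\ge2$.
\item If $j=p$, then in $x$-degree $2$ the complex $\Gamma C_I$ is quasi-isomorphic to
one which has the term \textup{(3.1)} in degree $n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\overline{R_\pi}$ resolves a polynomial ring in $q-1$ variables, whose
spectrum meets the diagonal only at the origin. So $\Gamma R_\pi$ has a single homology
module $Q_\pi$, in homological degree $1-q$. It is the top local cohomology of that
ring. Its component of $x$-degree $1-q-e$ is $S^e(\C^{q-1})$ for $e\ge0$, and it
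vanishes in $x$-degrees $>1-q$. Together with (3.5) this proves (i).

The action of $\g[x]$ on $N_\pi$ is $R_I$-linear. Hence $\Gamma$ turns the piece (3.3)
into $K(\g^{\otimes q}\otimes Q_\pi)$, shifted up by $q+(1-q)=1$. By (2.1), in
$x$-degree $a$ this is a complex with terms
\[
(V_w\otimes\g^{\otimes q})_\g\otimes S^{\,d(w)+1-q-a}(\C^{q-1})
\qquad\text{in homological degree }\ \ell(w)+1.
\]
For $a\ge2$ such a term is zero unless $w$ is $q$-critical. Since $q\le j$, this
proves (ii).

If $j=p$, only the partition into singletons contributes. Then $\C^{q-1}$ is the
reflection representation $[p-1,1]$. The action of $\Sigma_p$ is twisted by the sign
twice: once from the permutation of the wedge factors, and once from the top component
of $Q_\pi$, which is the determinant of $[p-1,1]$. This proves (iii).
\end{proof}

\begin{lemma}
$H_{n,(1^k)}=0$ for all $n$ and $k$.
\end{lemma}

\begin{proof}
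Consider the part of (1.2) multilinear in $k$ variables of $W$. A chain with fewer than
$k$ factors has two of the variables in the same factor, and is fixed by their
transposition. So the functor $Y_{(1^k)}=\wedge^k$ occurs only in the term with $k$
factors. There its multiplicity space is $(\cM(k)^*)^{\Sigma_k}$, the dual of the
component of degree $k$ of $\cM(U)$ for $\dim U=1$. For such $U$ the map $\tau$ is the
isomorphism $\C[P_1,\dots,P_r]\to S(\g^*)^\g$.
\end{proof}

\emph{Conclusion of the proof of Theorem 3.1.}
The part of $H(E_I)$ of $x$-degree $a$ is the weight space of $H(E(W))$ of weight
$(a,1^{|I|})$. The weight $(\mu_1,1^{|\mu|-\mu_1})$ occurs in $Y_\mu$. So, in view of
Lemma 3.4, part (i) will follow if we show that $E_I$ is acyclic whenever $|I|<p$.

For $I=\varnothing$ this holds because $C_\varnothing=K(\C)\simeq\C$ and
$F_\varnothing\simeq\C$. Let $1\le j=|I|\le p$, and suppose that it holds for all
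smaller sets. Then
\begin{equation}\tag{3.6}
H_{n,\mu}=0\qquad\text{if }\ |\mu|-\mu_1<j.
\end{equation}
The weights $(0,1^j)$ and $(1,1^j)$ occur only in those $Y_\mu$ with $|\mu|\le j+1$.
All these $\mu$ are covered by (3.6), except $(1^{j+1})$, which is covered by
Lemma 3.4. Thus $E_I$, and hence $\overline{E_I}$, is acyclic in $x$-degrees $0$
and $1$.

By Lemma 3.2 and the induction hypothesis, $E_I$ becomes acyclic after inverting
$\delta$, for every splitting of $I$ into two nonempty sets. The open sets $\delta\ne0$
cover the complement of the diagonal. So the homology of $\overline{E_I}$ is supported
in the diagonal, and
\begin{equation}\tag{3.7}
\overline{E_I}\simeq\Gamma E_I=\operatorname{Cone}(\Gamma C_I\to\Gamma F_I).
\end{equation}

If $j<p$, then (3.7) and Lemma 3.3 show that $\overline{E_I}$ is acyclic in
$x$-degrees $\ge2$ as well. So $x_1+\dots+x_j$ acts bijectively on $H(E_I)$. This
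operator raises the $x$-degree, which is bounded below. Hence $H(E_I)=0$, and (i) is
proved.

Let $j=p$. Since $E_I$ is acyclic in $x$-degree $1$, in $x$-degree $2$ we have
\[
H_n(E_I)=H_n(\overline{E_I})=H_{n-1}(\Gamma C_I),
\]
by (3.7) and Lemma 3.3(i). The left side is the weight space of weight $(2,1^p)$. By (i),
only the partitions $\mu=(2,\kappa)$ contribute to it, and the weight space of such a
$Y_\mu$ is the $\Sigma_p$-module $[\kappa]$. Now (ii) follows from Lemma 3.3(iii).
\end{proof}

\section{Critical alcoves}

In this section $\g$ is of type $D_r$ ($r\ge4$), $F_4$, $E_6$, $E_7$ or $E_8$. An
\emph{upper set} is a set of positive roots which contains, with each of its elements,
all larger roots. We call an upper set $\mathfrak a$ \emph{deficient} if
$\sum_{\alpha\in\mathfrak a}(\theta-\alpha)\ge\theta$.

Let $\mathfrak a_0$ be the upper set generated by the roots in the second column of the
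following table; a string of digits lists the coefficients of the simple roots. Put
$\sigma=\sum_{\alpha\in\mathfrak a_0}(\theta-\alpha)-\theta$.
\[
\begin{array}{c|c|c|c}
\g & \text{generators of }\mathfrak a_0 & |\mathfrak a_0| & \sigma\\ \hline
D_r & \ve_1\pm\ve_r,\ \ve_2+\ve_3 & r+1 &
(r-2)\ve_2-2\ve_3-\sum_{i=4}^{r-1}\ve_i\\
F_4 & 1221 & 7 & 4\alpha_1+2\alpha_2+2\alpha_3\\
E_6 & 011221,\ 112210 & 7 & 4\alpha_2+2\alpha_4\\
E_7 & 1223210,\ 1123221 & 9 & 6\alpha_1+4\alpha_3+2\alpha_4+\alpha_5\\
E_8 & 12354321 & 11 & 8\alpha_8+6\alpha_7+4\alpha_6+2\alpha_5
\end{array}
\]
The last two columns are read from the lists of elements of $\mathfrak a_0$:

\smallskip
\noindent $D_r$: $\ve_1+\ve_i$ $(2\le i\le r)$, $\ve_1-\ve_r$, $\ve_2+\ve_3$;

\noindent $F_4$: 2342, 1342, 1242, 1232, 1222, 1231, 1221;

\noindent $E_6$: 122321, 112321, 112221, 111221, 112211, 011221, 112210;

\noindent $E_7$: 2234321, 1234321, 1224321, 1223321, 1123321, 1223221, 1123221,
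1223211, 1223210;

\noindent $E_8$: 23465432, 23465431, 23465421, 23465321, 23464321, 23454321, 22454321,
23354321, 22354321, 13354321, 12354321.
\smallskip

In each case $\sigma\ge0$, so $\mathfrak a_0$ is deficient. No sum of two of its roots
is a root, so it defines an alcove $w_0$ with $\ell(w_0)=d(w_0)=|\mathfrak a_0|$. In
type $F_4$ the set $\mathfrak a_0\cup\{1220\}$ likewise defines an alcove $w_1$, with
$\ell(w_1)=d(w_1)=8$.

\begin{lemma}
Every deficient upper set contains $\mathfrak a_0$.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be deficient, and let $c_i(\alpha)$ be the coefficient of $\alpha_i$
in $\alpha$. If $c_i(\theta)=1$, then $\mathfrak a$ contains a root with $c_i=0$, and
hence the highest such root. We apply this to $i=1,r-1,r$ in $D_r$, to $i=1,6$ in
$E_6$, and to $i=7$ in $E_7$.

If $c_i(\theta)=2$, then $\mathfrak a$ contains a root with $c_i=0$ or two roots with
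$c_i=1$. We apply this to $i=4$ in $F_4$, $i=2$ in $E_7$, and $i=1$ in $E_8$. In these
cases the roots with $c_i\le1$ have a largest element, namely $1231$, $1123321$,
$13354321$. The remaining ones again have a largest element, namely $1221$, $1123221$,
$12354321$. So $\mathfrak a$ contains the latter.

We have obtained all the generators of $\mathfrak a_0$.
\end{proof}

\begin{proposition}
We have $p(\g)=|\mathfrak a_0|-1$. The only $p$-critical alcove is $w_0$, except in
type $F_4$, where there are two, $w_0$ and $w_1$. As a $\Sigma_p$-module,
$(V_{w_0}\otimes\g^{\otimes p})_\g$ is
\[
[2,2,1^{r-4}]\ \ (D_r),\qquad [2^3]\ \ (E_6),\qquad [2^3,1^2]\ \ (E_7),\qquad
[2^5]\ \ (E_8).
\]
In type $F_4$ it is $[4,2]\oplus[3,2,1]\oplus[2^3]$, and
$(V_{w_1}\otimes\g^{\otimes6})_\g=[3,3]$.
\end{proposition}

\begin{proof}
Put $q_0=|\mathfrak a_0|-1$, and note that $q_0\le h^\vee-2$. Suppose that $w$ is
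$q$-critical with $q\le q_0$. Then $\lambda_w\le q\theta$.

The set $\mathfrak s=\{\alpha\mid n_\alpha\ge1\}$ is an upper set, and we claim that
$|\mathfrak s|\ge q+1$. If $n_\theta\le1$, then $|\mathfrak s|=d(w)>q$. Let
$n_\theta\ge2$. There are $h^\vee-2$ pairs of positive roots with
$\alpha+\beta=\theta$, and each satisfies $n_\alpha+n_\beta\ge n_\theta-1\ge1$. So
$|\mathfrak s|\ge h^\vee-1\ge q+1$.

Choose an upper subset of $\mathfrak s$ with $q+1$ elements. Its sum is
$\le\lambda_w\le q\theta$, so it is deficient. By Lemma 4.1, $q=q_0$ and the subset is
$\mathfrak a_0$. Since $\lambda_{w_0}=q_0\theta-\sigma$, we get
$\lambda_w-\lambda_{w_0}\le\sigma$. As $\theta\not\le\sigma$, we have $n_\theta=1$, and
the roots of $\mathfrak s\setminus\mathfrak a_0$ have sum $\le\sigma$.

Let $J$ be the support of $\sigma$. In types $D$ and $E$, no root supported on $J$ can
be adjoined to $\mathfrak a_0$ to give an upper set. (In type $D$ all such roots lie
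below $\ve_2-\ve_r$. In type $E$ they have height $\le4$, while those of
$\mathfrak a_0$ have height $\ge7$.) So $w=w_0$. In type $F_4$ the only such root is
$1220$. After adjoining it there remains $\sigma-1220=3\alpha_1$, and nothing more can
be adjoined. So $w=w_0$ or $w=w_1$.

It remains to find the multiplicities. Let $\mathfrak l$ be the Levi subalgebra with
simple roots $J$, and let $V$ be the $\mathfrak l$-submodule of $\g$ generated by the
highest root vector. A vector of $\g^{\otimes q_0}$ whose weight differs from
$q_0\theta$ by a combination of the roots in $J$ lies in $V^{\otimes q_0}$. It is killed
by the simple root vectors outside $J$. So we may count highest vectors for
$\mathfrak l$ in $V^{\otimes q_0}$.

In types $D$ and $E$, the diagram $J$ is of type $A$ and $V$ is the standard module.
Let $e_1,e_2,\dots,e_s$ be the coefficients of $\sigma$ along $J$, starting at the node
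not orthogonal to $\theta$. The weight $q_0\theta-\sigma$ corresponds to the partition
$(q_0-e_1,e_1-e_2,\dots,e_s)$. Schur--Weyl duality gives the stated modules.

In type $F_4$, the diagram $J$ is of type $B_3$ and $V=\C^7$. The weights of $w_0$ and
$w_1$ are $(2,2,0)$ and $(3,3,0)$. By Brauer--Weyl duality, their multiplicity spaces in
$V^{\otimes6}$ are the module induced from $[2,2]\otimes[2]$, which is
$[4,2]\oplus[3,2,1]\oplus[2^3]$, and $[3,3]$.

All these spaces are nonzero, so $p=q_0$.
\end{proof}

\section{Invariant tensors and homology of current algebras}

Put $N=p(\g)+2$. In the types considered in \S4, this is the number tabulated in the
Introduction.

\begin{theorem}
For every simple Lie algebra $\g$ and every $k<N$, the map
$\tau_k:\cT(k)\to\cI(k)$ is bijective. In particular, $\dim(\g^{\otimes k})^\g$ is given
by \textup{(1.1)} in this range.

In types $D$, $E$ and $F$ the map $\tau_N$ is injective, and its cokernel is the
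following irreducible $\Sigma_N$-module:
\[
[r-1,3]\ \ (D_r),\qquad [4,4]\ \ (F_4,\ E_6),\qquad [6,4]\ \ (E_7),\qquad
[6,6]\ \ (E_8).
\]
\end{theorem}

\begin{proof}
Filter the part of $E(W)$ of polynomial degree $k$ by the number $j\le k$ of factors
in (1.2). If $\tau_j$ is bijective for all $j<k$, the subcomplex with $j<k$ is acyclic.
The quotient is the cone of the map induced by $\tau_k^*$ on
$(\cM(k)^*\otimes\operatorname{sgn}\otimes W^{\otimes k})_{\Sigma_k}$. So, for
$|\mu|=k$:
\begin{equation}\tag{5.1}
\parbox{0.8\textwidth}{$\dim H_{k,\mu}$ and $\dim H_{k+1,\mu}$ are the multiplicities
of $[\mu']$ in the kernel and in the cokernel of $\tau_k$, and $H_{n,\mu}=0$ for all
other $n$.}
\end{equation}
Every $\mu$ with $|\mu|\le p+1$ satisfies one of the conditions of Theorem 3.1(i). The
first assertion follows by induction on $k$.

For $k=N$, Theorem 3.1(i) leaves only the partitions $\mu=(2,\kappa)$, and we apply
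Theorem 3.1(ii) and Proposition 4.2. In types $D$ and $E$ the complex (3.1) has a single
term. It lies in degree $\ell(w_0)+2=N+1$ and is an irreducible module $[\kappa]$. By
(5.1), $\tau_N$ is injective with cokernel $[(2,\kappa)']$.

In type $F_4$ the complex has two terms: one of dimension $5\cdot5=25$ in degree $10$,
and $[4,2]\oplus[3,2,1]\oplus[2^3]$, of dimension $9+16+5$, in degree $9$. By (5.1)
there is no homology in degree $10$. So the homology in degree $9$ has dimension $5$
and equals $[2^3]$. There is none in degree $8$, and we conclude as before.
\end{proof}

For example, for $E_8$ the dimensions of $(\g^{\otimes k})^\g$, $k=2,\dots,11$, are
\[
1,\ 1,\ 5,\ 16,\ 79,\ 421,\ 2674,\ 19244,\ 156612,\ 1423028,
\]
and for $k=12$ the dimension is $14320218+132$.

\begin{theorem}
Let $A$ be any commutative algebra with unit.
\begin{enumerate}
\item For every simple $\g$, the Loday map \textup{(0.1)} is bijective in degrees
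$\le p(\g)$.
\item In types $D$, $E$ and $F$ it is bijective in all degrees $<N$ and surjective in
degree $N$.
\item In these types it is not injective in degree $N$ if $A$ is a polynomial ring in
at least $r-1$ variables $(D_r)$, four variables $(F_4,E_6)$, or six variables
$(E_7,E_8)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem 5.1 and (1.2), the chain map (1.3) is bijective in degrees $<N$. This gives
(i). In types $D$, $E$, $F$ it is also surjective in degree $N$, and this gives (ii).

Let $A=S(W)$, and let $[\mu']$ be the cokernel of $\tau_N$. The subspace
\[
(\operatorname{Ker}\tau_N^*\otimes\operatorname{sgn}\otimes W^{\otimes N})_{\Sigma_N}
\simeq Y_\mu(W)
\]
of $C_N(\cI,A)$ is nonzero when $\dim W\ge\mu'_1$. It is killed by $\tau^*$. It consists
of cycles, because $\tau^*$ is injective in degree $N-1$. It embeds in the relative
complex of $(\g\otimes A,\g)$, which has no chains of degree $N+1$ and polynomial degree
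$N$. So it embeds in $H_N(\g\otimes A)$.
\end{proof}

For instance, let $\g=E_8$. Only the exponents $1$ and $7$ contribute in degrees
$\le11$. So in these degrees $H_*(\g\otimes A)$ is the graded symmetric algebra on
$HC^{(1)}_{*-1}(A)\oplus HC^{(7)}_{*-1}(A)$, whatever $A$ is. For smooth $A$ the
generators are
\[
\Omega^1/dA,\quad H^0_{dR}(A),\quad \Omega^7/d\Omega^6,\quad
H^6_{dR}(A),\quad H^5_{dR}(A),\quad H^4_{dR}(A),
\]
in degrees $2,3,8,9,10,11$.

We finish with coefficients in a current module, the setting of \cite{Z}.

\begin{corollary}
Let $\g$ be of type $D$, $E$ or $F$, let $A$ be a commutative algebra with unit, and
let $V$ be a unital $A$-module. For $n\le N-2$,
\[
H_n(\g\otimes A,\g\otimes V)\simeq
\bigoplus_{a+b=n}\ \bigoplus_{i=1}^r H_a(\g\otimes A)\otimes HH_b^{(m_i)}(A,V).
\]
The cohomology $H^n(\g\otimes A,\g\otimes V^*)$ is the dual space.
\end{corollary}

\begin{proof}
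Apply Theorem 5.2 in degree $n+1$ to the algebra $A\oplus V$ with $V^2=0$, and take the
parts linear in $V$. On the left we get $H_n(\g\otimes A,\g\otimes V)$. The linear part
of the cyclic complex of $A\oplus V$ is the Hochschild complex of $A$ with coefficients
in $V$, compatibly with the Hodge decompositions. So on the right we get the stated sum,
using Theorem 5.2 once more for $A$ itself. The last assertion follows from
$\g\simeq\g^*$.
\end{proof}

\begin{remarks}\hfill
\begin{enumerate}
\item In types $A$, $B$, $C$ and $G_2$, the first assertions of Theorems 5.1 and 5.2
hold, but we do not claim that the bound is sharp. In types $A$, $B$, $C$ the exact
range can be read from Weyl's fundamental theorems. We have not determined it for
$G_2$.
\item The cokernels in Theorem 5.1 have two rows. So the first invariants which are not
tautological appear already for pairs of elements of $\g$; for $E_8$ they have bidegree
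$(6,6)$. This should be compared with the failure of the polarization theorem for the
Weyl groups of types $D$ and $F_4$, found by Wallach \cite{W} and Hunziker \cite{H}.
\end{enumerate}
\end{remarks}

\end{document}
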